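\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\naive}{\mathrm{naive}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\wt}{wt}

\title[Motivic zeta functions of arrangements by linear algebra]{Motivic zeta functions of hyperplane arrangements by linear algebra}
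\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kutler and Usatine expressed the Denef--Loeser motivic zeta function of a central essential hyperplane arrangement as a sum of classes of Milnor fibers, indexed by lattice points of the Bergman fan. We give a short proof of their formula, with its monodromy action, over an algebraically closed field of any characteristic. The proof starts from the definition in terms of jets and uses no motivic integration. Each term of the formula is read off from one matrix, attached to a basis of maximal weight.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the motivic zeta functions of a product of linear forms. To a regular function on a smooth variety, Denef and Loeser \cite{DL01} attach two power series whose coefficients are classes of spaces of jets. One of them, the Denef--Loeser motivic zeta function, records an action of the roots of unity. The other, the motivic Igusa zeta function, does not. For a central essential hyperplane arrangement, Kutler and Usatine \cite{KU23} wrote both series as sums over lattice points of the Bergman fan. Their second formula later became the definition of the motivic zeta function of a matroid \cite{JKU21}.

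Our purpose is to prove these formulas by two changes of coordinates, a linear one on a space of jets and a monomial one on a torus.

\subsection{Statements of main results}

Fix an algebraically closed field $k$, of any characteristic, and positive integers $d \leq n$. Let $X_\cA \subset \bA_k^n$ be a $d$-dimensional linear subspace that lies in no coordinate hyperplane. The coordinate hyperplanes cut out a central essential arrangement $\cA$ in $X_\cA$, possibly with repeated hyperplanes, and every central essential arrangement arises in this way. Put $f = x_1 \cdots x_n$. The complement and the Milnor fiber of $\cA$ are
\[
	U_\cA = X_\cA \cap \bG_{m,k}^n, \qquad F_\cA = X_\cA \cap V(f-1).
\]
The group $\mu_n$ of $n$-th roots of unity acts on $F_\cA$ by scalars, which defines a class $[F_\cA, \hat\mu]$ in the localized equivariant Grothendieck ring $\sM_k^{\hat\mu}$.

Let $\cM$ be the matroid of $\cA$. For $w \in \R^n$, write $|w| = w_1 + \dots + w_n$, and let $\wt_\cM(w)$ be the largest $w$-weight of a basis of $\cM$. Each $w$ in the Bergman fan $\Trop(\cM)$ determines an arrangement $\cA_w$, with matroid $\cM_w$, whose complement is the initial degeneration $\init_w U_\cA$. We write $Z^{\hat\mu}_{\cA,k}(T)$ for the Denef--Loeser motivic zeta function of $f|_{X_\cA}$, and $Z^{\hat\mu}_{\cA,0}(T)$ for its local version at the origin. All of these objects are defined in Section~\ref{sec:prelim}.

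\begin{theorem}[{\cite[Theorem 1.2]{KU23}}]
\label{thm:main}
In $\sM_k^{\hat\mu}\llbracket T \rrbracket$ we have
\[
	Z^{\hat\mu}_{\cA,k}(T) = \sum_{w \in \Trop(\cM) \cap (\Z_{\geq 0}^n \setminus \{0\})} [F_{\cA_w}, \hat\mu]\, \bL^{-d-\wt_\cM(w)}\, T^{|w|}
\]
and
\[
	Z^{\hat\mu}_{\cA,0}(T) = \sum_{w \in \Trop(\cM) \cap \Z_{>0}^n} [F_{\cA_w}, \hat\mu]\, \bL^{-d-\wt_\cM(w)}\, T^{|w|}.
\]
\end{theorem}

Kutler and Usatine deduce Theorem~\ref{thm:main} from a more general formula for varieties with smooth initial degenerations, which we do not reprove. They build a flat model over $k\llbracket \pi \rrbracket$ for each $w$, compute a jacobian ideal, and apply Hartmann's equivariant change of variables formula for Greenberg schemes \cite{Har15}. None of these steps is needed here.

The closest earlier argument is due to Budur and Tue \cite[Theorems 1.1, 1.6 and 1.8]{BT20}. Working over $\C$, they sort jets by their orders along the hyperplanes, as we do, and as is customary for Newton non-degenerate polynomials \cite{DH01, Gui02}. Using chains in the intersection lattice and a formula for the higher formal derivatives of $f$, they identify each piece with the Milnor fiber of a product of restricted arrangements. In \cite[Remark 1.9]{BT20}, which they credit to van der Veer and state without proof, they note that this recovers the formulas of Kutler and Usatine. To complete that route, one must match the chains with $\Trop(\cM)$ and the products with the $\cA_w$, and extract the exponent $\wt_\cM(w)$. One must also compare two group actions, because the action inherited from the jets is not the scalar action (see Remark~\ref{rem:example}).

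We avoid the chains, the products and the derivatives. Instead, we express the linear forms in a basis of maximal $w$-weight and rescale the resulting matrix by powers of $\pi$. This one matrix gives the index set, the arrangement $\cA_w$ and the exponent, in every characteristic. The two actions are then compared in a few lines, in Lemma~\ref{lem:actions}. Two of the underlying ideas are borrowed. Describing an initial degeneration through a basis of maximal weight is standard in tropical geometry; see \cite[Chapter 4]{MS15} and \cite[Propositions 3.2 and 3.6]{KU22}. Comparing the actions by splitting off a one-dimensional torus is the idea of \cite[Section 4 and Proposition 5.6]{KU23}, which Lemma~\ref{lem:actions} condenses. We prove what we need of both.

The same computation gives the motivic Igusa zeta functions $Z^\naive_{\cA,k}(T)$ and $Z^\naive_{\cA,0}(T)$, in terms of the characteristic polynomials $\chi_{\cM_w}$.

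\begin{theorem}[{\cite[Theorem 1.7]{KU23}}]
\label{thm:igusa}
In $\sM_k \llbracket T \rrbracket$ we have
\[
	Z^{\naive}_{\cA,k}(T) = \sum_{w \in \Trop(\cM) \cap \Z_{\geq 0}^n} \chi_{\cM_w}(\bL)\, \bL^{-d-\wt_\cM(w)}\, T^{|w|},
\]
and $Z^\naive_{\cA,0}(T)$ is the same sum restricted to $w \in \Z_{>0}^n$.
\end{theorem}

\section{Preliminaries}
\label{sec:prelim}

This section contains only definitions. The conventions are those of \cite{KU23}. For $v \in \Z^n$, we abbreviate $(s^{v_1}x_1, \dots, s^{v_n}x_n)$ to $s^v x$.

\subsection{The equivariant Grothendieck ring}

Let $\mu_\ell \subset k^\times$ be the finite group of $\ell$-th roots of unity. The ring $K_0^{\mu_\ell}(\Var_k)$ is generated by the classes of separated finite type $k$-schemes with a $\mu_\ell$-action for which every orbit lies in an affine open set \cite[Definition 4.1]{Har15}. The class of the affine line with trivial action is $\bL$. We use only the following instances of the defining relations.
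\begin{itemize}
\item[(R1)] $[Y] = [Y'] + [Y \setminus Y']$ if $Y' \subset Y$ is an invariant closed subscheme. In particular, $[Y] = [Y_{\mathrm{red}}]$.
\item[(R2)] $[Y \times \bA_k^r] = [Y]\,\bL^r$ if the action is the product of an action on $Y$ and a linear action on $\bA_k^r$.
\end{itemize}
The ring $\sM_k^{\hat\mu}$ is the direct limit of the rings $K_0^{\mu_\ell}(\Var_k)[\bL^{-1}]$, where actions are pulled back along $\mu_{\ell m} \to \mu_\ell$, $\xi \mapsto \xi^m$. Taking the trivial group gives $\sM_k = K_0(\Var_k)[\bL^{-1}]$.

\subsection{Jets and motivic zeta functions}

For $\ell \geq 0$, the jet scheme $\sL_\ell(X_\cA)$ is the affine space whose points with values in a $k$-algebra $R$ are the tuples $\gamma \in (R[\pi]/(\pi^{\ell+1}))^n$ satisfying the linear equations of $X_\cA$. Let $Y_\ell \subset \sL_\ell(X_\cA)$ be the subscheme where $f(\gamma)$ is a unit times $\pi^\ell$, and let $Y_{\ell,1} \subset Y_\ell$ be the subscheme where $f(\gamma) = \pi^\ell$. For $\ell > 0$, an element $\xi \in \mu_\ell$ acts on jets by $\gamma(\pi) \mapsto \gamma(\xi\pi)$, and it preserves $Y_{\ell,1}$. Set
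\[
	Z^{\hat\mu}_{\cA,k}(T) = \sum_{\ell > 0} [Y_{\ell,1}, \hat\mu]\, \bL^{-(\ell+1)d}\, T^\ell,
	\qquad
	Z^{\naive}_{\cA,k}(T) = \sum_{\ell \geq 0} [Y_\ell]\, \bL^{-(\ell+1)d}\, T^\ell.
\]
The series $Z^{\hat\mu}_{\cA,0}(T)$ and $Z^\naive_{\cA,0}(T)$ are defined in the same way, using only the jets with $\gamma(0) = 0$.

\subsection{Matroids and initial degenerations}

The matroid of a $d$-dimensional linear subspace $X \subset \bA_k^n$ has as its bases the $d$-element sets $B \subset \{1, \dots, n\}$ for which $(x_b)_{b \in B}$ is a coordinate system on $X$. An element $i$ is a loop if it lies in no basis, or equivalently if $x_i$ vanishes on $X$. The rank $r(I)$ of a set $I$ is the codimension in $X$ of the subspace where $x_i = 0$ for all $i \in I$, and the characteristic polynomial is $\sum_I (-1)^{\# I} q^{d - r(I)}$.

For $w \in \R^n$, put $w(I) = \sum_{i \in I} w_i$. The bases of $\cM_w$ are the bases $B$ of $\cM$ with $w(B) = \wt_\cM(w)$, and $\Trop(\cM)$ is the set of $w$ for which $\cM_w$ has no loops.

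For $w \in \Z^n$, the initial form $\init_w g$ of a nonzero Laurent polynomial $g$ is the coefficient of the lowest power of $\pi$ in $g(\pi^w x)$. The initial forms of the nonzero elements of the ideal of $U_\cA$ define the closed subscheme $\init_w U_\cA \subset \bG_{m,k}^n$. If also $w \in \Trop(\cM)$, then $X_{\cA_w}$ denotes the unique linear subspace that meets $\bG_{m,k}^n$ in $\init_w U_\cA$. Its existence is reproved in Lemma~\ref{lem:matrix}.

\section{Changing an action of the roots of unity}

In this section we give a criterion for two actions on a subscheme of a torus to have the same class. The action of $\mu_N$ on $\bG_{m,k}^n$ \emph{with weights} $v \in \Z^n$ is $x \mapsto \xi^v x$.

\begin{lemma}
\label{lem:actions}
Let $F \subset \bG_{m,k}^n$ be a closed subscheme that is invariant under the $\mu_N$-actions with weights $v$ and $v'$. If $s^{v-v'} F = F$ for every $s \in k^\times$, then the two actions give $F$ the same class in $K_0^{\mu_N}(\Var_k)$.
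\end{lemma}

\begin{proof}
We may assume that $F$ is reduced and that $v \neq v'$. After a monomial change of coordinates, given by a matrix in $\mathrm{GL}_n(\Z)$, we have $v - v' = (c, 0, \dots, 0)$ with $c \neq 0$. Every element of $k^\times$ is a $c$-th power, so $F$ is stable under scaling the first coordinate. Hence $F = \bG_{m,k} \times S$ for a reduced closed subscheme $S \subset \bG_{m,k}^{n-1}$. Both actions are product actions that scale the first factor, and they agree on $S$. By (R1) and (R2), both classes equal $[\bA_k^1 \times S] - [S] = (\bL - 1)[S]$.
\end{proof}

\section{Jets and bases of maximal weight}
\label{sec:jets}

In this section we fix $w \in \Z_{\geq 0}^n$, not necessarily in $\Trop(\cM)$, and describe the jets whose coordinates vanish to order at least $w$.

Choose a basis $B$ of $\cM$ with $w(B) = \wt_\cM(w)$, and write
\[
	x_i = \sum_{b \in B} c_{ib}\, x_b \quad \text{on } X_\cA, \qquad i = 1, \dots, n.
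\]
Let $C$ be the $n \times d$ matrix $(c_{ib})$, and let $C_\pi = (c_{ib}\, \pi^{w_b - w_i})$. For a column vector $y = (y_b)_{b \in B}$, we then have
\begin{equation}
\label{eq:rescale}
	C \, (\pi^{w_b} y_b)_{b \in B} = \pi^w\, C_\pi\, y.
\end{equation}

\begin{lemma}
\label{lem:matrix}
The entries of $C_\pi$ lie in $k[\pi]$. Let $C_0$ be its value at $\pi = 0$, and let $X_w \subset \bA_k^n$ be the column span of $C_0$. Then
\begin{enumerate}[(a)]
\item $X_w$ has dimension $d$ and matroid $\cM_w$;
\item $s^w X_w = X_w$ for every $s \in k^\times$;
\item $X_w \cap \bG_{m,k}^n = \init_w U_\cA$.
\end{enumerate}
In particular, $X_w = X_{\cA_w}$ if $w \in \Trop(\cM)$, and $f$ vanishes on $X_w$ otherwise.
\end{lemma}

\begin{proof}
The maximal minor of $C_\pi$ with row set $I$ is $\pi^{w(B) - w(I)}$ times that of $C$, and the latter is nonzero exactly when $I$ is a basis of $\cM$. Since $w(B)$ is maximal, these minors lie in $k[\pi]$, and those that are nonzero at $\pi = 0$ are indexed by the bases of $\cM_w$. The rows of $C_\pi$ indexed by $B$ form an identity matrix, so every entry in another row is a maximal minor up to sign. This proves the first assertion and (a).

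The $(i,b)$ entry of $C_0$ vanishes unless $w_i = w_b$. Thus $s^w$ multiplies column $b$ by $s^{w_b}$, which proves (b).

The subspace $X_w$ is defined by the forms $x_i - \sum_b (C_0)_{ib}\, x_b$ for $i \notin B$. These are the initial forms of the equations $x_i - \sum_b c_{ib}\, x_b$ of $X_\cA$, so $\init_w U_\cA \subset X_w$. Conversely, let $g \neq 0$ lie in the ideal of $U_\cA$. After multiplying by a monomial, we may take $g$ to be a polynomial that vanishes on $X_\cA$. By \eqref{eq:rescale}, $g(\pi^w C_\pi y) = 0$ identically in $\pi$ and $y$. Divide by the lowest power of $\pi$ in $g(\pi^w x)$ and set $\pi = 0$. The result is $(\init_w g)(C_0 y) = 0$, so $\init_w g$ lies in the ideal of $X_w$. This proves (c).
\end{proof}

Put $\ell = |w|$, and let $J_w \subset \sL_\ell(X_\cA)$ be the linear subspace of jets $\gamma$ such that $\pi^{w_i}$ divides $\gamma_i$ for every $i$.

\begin{proposition}
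\label{prop:jets}
There is a linear isomorphism
\[
	J_w \xrightarrow{\ \sim\ } X_w \times \bA_k^{d\ell - \wt_\cM(w)}, \qquad \gamma \mapsto (x, z),
\]
under which $f(\gamma) = f(x)\, \pi^\ell$. If $\ell > 0$, then $\xi \in \mu_\ell$ acts on the first factor by $x \mapsto \xi^w x$ and acts linearly on the second.
\end{proposition}

\begin{proof}
A jet has the form $\gamma = C\,(\gamma_b)_{b \in B}$, where the $\gamma_b$ are arbitrary. If $\gamma \in J_w$, then $\gamma_b = \pi^{w_b} y_b$ for a unique polynomial $y_b(\pi)$ of degree at most $\ell - w_b$. Conversely, by \eqref{eq:rescale}, any such polynomials give the jet $\gamma = \pi^w C_\pi y$, which lies in $J_w$ because $C_\pi$ has entries in $k[\pi]$. So the coefficients of the $y_b$ are linear coordinates on $J_w$.

Let $x = C_0\, y(0) \in X_w$, and let $z$ be the list of nonconstant coefficients of the $y_b$. There are $\sum_{b \in B} (\ell - w_b) = d\ell - \wt_\cM(w)$ of these. Since $C_0$ has rank $d$, the map $\gamma \mapsto (x,z)$ is an isomorphism. The equality $\gamma = \pi^w C_\pi y$ shows that $x_i$ is the coefficient of $\pi^{w_i}$ in $\gamma_i$, and hence that $f(\gamma) = f(x)\pi^\ell$ modulo $\pi^{\ell+1}$. Finally, $\xi$ multiplies the coefficient of $\pi^j$ in $\gamma_i$ by $\xi^j$, and every coordinate of $x$ and $z$ is such a coefficient.
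\end{proof}

\section{The zeta functions of an arrangement}

We now obtain both theorems by summing over $w$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\gamma$ is a $k$-point of $Y_\ell$, then the orders $\ord_\pi \gamma_i$ add up to $\ell$. So $\gamma$ lies in $J_w$ for exactly one $w \in \Z_{\geq 0}^n$ with $|w| = \ell$, namely $w = (\ord_\pi \gamma_i)_i$. This gives a finite partition into closed subsets,
\begin{equation}
\label{eq:partition}
	Y_\ell = \bigsqcup_{w \in \Z_{\geq 0}^n,\ |w| = \ell} (Y_\ell \cap J_w),
\end{equation}
in which the jets with $\gamma(0) = 0$ make up the pieces with $w \in \Z_{>0}^n$.

Let $\ell > 0$, and intersect \eqref{eq:partition} with $Y_{\ell,1}$. The pieces $Y_{\ell,1} \cap J_w$ are $\mu_\ell$-invariant. By Proposition~\ref{prop:jets} and Lemma~\ref{lem:matrix}, such a piece is empty if $w \notin \Trop(\cM)$, and otherwise
\[
	Y_{\ell,1} \cap J_w \cong F_{\cA_w} \times \bA_k^{d\ell - \wt_\cM(w)},
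\]
where $\mu_\ell$ acts with weights $w$ on the first factor and linearly on the second.

Pull back this $\mu_\ell$-action on $F_{\cA_w}$ and the scalar $\mu_n$-action to $\mu_{\ell n}$. They become the actions with weights $v = nw$ and $v' = (\ell, \dots, \ell)$. For $s \in k^\times$, the map $x \mapsto s^{v - v'}x$ preserves the linear space $X_{\cA_w}$ by Lemma~\ref{lem:matrix}(b), and it preserves $f$ because $|v| = n\ell = |v'|$. So it preserves $F_{\cA_w}$, and by Lemma~\ref{lem:actions} the two actions have the same class. Using (R2), we get
\[
	[Y_{\ell,1} \cap J_w, \hat\mu]\, \bL^{-(\ell+1)d} = [F_{\cA_w}, \hat\mu]\, \bL^{-d - \wt_\cM(w)}.
\]
Multiply by $T^\ell = T^{|w|}$ and apply (R1). Summing over all $w \neq 0$ gives the first formula, and summing over $w \in \Z_{>0}^n$ gives the second.
\end{proof}

\begin{remark}
\label{rem:example}
The two actions on $F_{\cA_w}$ need not be isomorphic. Let $X_\cA \subset \bA_k^3$ be the plane $x_3 = x_1 + x_2$, and let $w = (1,0,0)$ and $B = \{1,2\}$. The rows of $C_\pi$ are $(1,0)$, $(0,1)$ and $(\pi,1)$, so $F_{\cA_w}$ is the curve $x_3 = x_2$, $x_1x_2^2 = 1$. Here $\ell = 1$, so the action inherited from the jets is trivial. The scalar action of $\mu_3$ is free, and it is nontrivial unless $k$ has characteristic $3$. Both classes are $\bL - 1$.
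\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:igusa}]
Use \eqref{eq:partition} for all $\ell \geq 0$. By Proposition~\ref{prop:jets} and Lemma~\ref{lem:matrix}, the piece $Y_\ell \cap J_w$ is empty if $w \notin \Trop(\cM)$, and otherwise it is isomorphic to $U_{\cA_w} \times \bA_k^{d\ell - \wt_\cM(w)}$. Inclusion--exclusion over the coordinate hyperplanes gives $[U_{\cA_w}] = \chi_{\cM_w}(\bL)$. Multiplying by $\bL^{-(\ell+1)d}\,T^\ell$ and summing as before proves both formulas.
\end{proof}

\end{document}
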